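\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\den}{\operatorname{den}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

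\title[The threshold in a popular nonlinear Roth theorem]{The threshold in a popular multidimensional nonlinear Roth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peluse, Prendiville and Shao proved that a subset of $[N]^2$ of density $\delta$ contains $(\delta^3-\eps)N^2$ configurations $(x,y)$, $(x+d,y)$, $(x,y+d^2)$ with a common $d\neq0$, provided that $N\geq\exp(\eps^{-C})$ for a large unspecified constant $C$. We show that the best possible exponent lies between $2$ and $3$: it suffices that $\log N\gg\eps^{-3}$, and it is necessary that $\log N\gg\eps^{-2}$. Both bounds are obtained by comparison with the corresponding problem modulo prime powers. The lower bound rests on a failure of square-root cancellation over $\F_p$, caused by the large values of quadratic Weyl sums.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

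A popular difference theorem asserts that a dense set contains, for some fixed non-zero difference, almost as many copies of a configuration as a random set does. This paper concerns the size at which such a theorem begins to hold for the configuration
\begin{equation}\label{eq:config}
(x,y),\quad (x+d,y),\quad (x,y+d^2).
\end{equation}
For $A\subset\Z^2$, put
\[
n_A(d):=\#\{(x,y)\in A:(x+d,y),\,(x,y+d^2)\in A\}.
\]
Peluse, Prendiville and Shao \cite[Theorem 1.2]{PPS} showed that if $A\subset[N]^2$ has density $\delta$ and $N\geq\exp(\eps^{-O(1)})$, then $n_A(d)\geq(\delta^3-\eps)N^2$ for some $d\neq0$. Their exponent is inherited from an inverse theorem and is very large; for the resulting density bound $(\log N)^{-c}$ they suggest the value $c=2^{-300}$. We show that the exponent can be taken to be $3$.

\begin{theorem}[Popular difference in two dimensions]\label{thm:upper}
There is an absolute constant $C$ with the following property. If $0<\eps\leq1/2$ and $N\geq\exp(C\eps^{-3})$, then every $A\subset[N]^2$ with at least $\delta N^2$ elements satisfies
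\[
n_A(d)\geq(\delta^3-\eps)N^2\qquad\text{for some }d\neq0.
\]
\end{theorem}

The exponent cannot be taken below $2$, at any fixed density.

\begin{theorem}[Sets without a popular difference]\label{thm:lower}
For each $\delta\in(0,1)$ there is $c=c(\delta)>0$ with the following property. If $0<\eps\leq c$ and $\eps^{-20}\leq N\leq\exp(c\eps^{-2})$, then some $A\subset[N]^2$ with at least $\delta N^2$ elements satisfies
\[
n_A(d)<(\delta^3-\eps)N^2\qquad\text{for all }d\neq0.
\]
\end{theorem}

The upper bound also holds in one dimension, where it sharpens \cite[Theorem 1.3]{PPS}.

\begin{theorem}[Popular difference in one dimension]\label{thm:1D}
If $0<\eps\leq1/2$ and $N\geq\exp(C\eps^{-3})$, then every $A\subset[N]$ with at least $\delta N$ elements contains, for some $d\neq0$, at least $(\delta^3-\eps)N$ triples $x$, $x+d$, $x+d^2$.
\end{theorem}

Both exponents come from a local problem. For odd $q>1$ and $f_1,f_2:(\Z/q\Z)^2\to\C$, let
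\[
B_q(f_1,f_2)(x,y):=\E_{d\in\Z/q\Z}\,f_1(x+d,y)f_2(x,y+d^2).
\]
Call $f_2$ \emph{primitive} if each function $y\mapsto f_2(x,y)$ is a linear combination of the characters $e(by/q)$ with $(b,q)=1$. For prime $q$ this says that every column of $f_2$ has mean zero. Let $\kappa(q)$ and $\lambda(q)$ be the least constants such that
\[
\|B_q(f_1,f_2)\|_1\leq\kappa(q)\|f_1\|_2\|f_2\|_2,
\qquad
\|B_q(f_1,f_2)\|_1\leq\lambda(q)\|f_1\|_\infty\|f_2\|_\infty
\]
for all $f_1$ and all primitive $f_2$. The norms are taken with respect to uniform probability measure, so $\lambda(q)\leq\kappa(q)$.

\begin{theorem}[Local bounds]\label{thm:local}
For odd $q>1$ and odd primes $p$ we have\footnote{$\rad(q)$ is the product of the primes dividing $q$, and $\Omega(q)$ counts prime factors with multiplicity.}
\[
\kappa(q)\leq3^{\Omega(q)}\rad(q)^{-1/4}
\qquad\text{and}\qquad
\lambda(p)\gg p^{-1/3}.
\]
\end{theorem}

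The next two results show that a local saving of $p^{-\alpha}$ corresponds to the global exponent $1/\alpha-1$. By a \emph{system} we mean a probability space $X$ with two commuting invertible measure-preserving maps $T_1,T_2$. We write $T_if$ for $f\circ T_i$.

\begin{theorem}[From local to global]\label{thm:ltg}
Let $1/4\leq\alpha\leq1/3$, and suppose that
\begin{equation}\label{eq:hyp}
\kappa(p^j)\ll_j p^{-\alpha}\qquad\text{for all odd primes $p$ and all $j\geq1$.}
\end{equation}
Let $f:X\to[0,1]$ be a measurable function of mean $\delta$ on a system, and let $0<\eps\leq\delta^3$. Then there is an integer $d\neq0$ such that
\begin{equation}\label{eq:popular}
\int f\cdot T_1^df\cdot T_2^{d^2}f\geq\delta^3-\eps
\end{equation}
and
\[
\log|d|\ll\delta^{-2}\eps^{-2}+\delta^{-2}(\delta/\eps)^{1/\alpha-1}.
\]
The implied constant depends only on those in \eqref{eq:hyp}. In particular, by Theorem~\ref{thm:local}, one can unconditionally take $\log|d|\ll\delta\eps^{-3}$.
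\end{theorem}

\begin{theorem}[From global to local]\label{thm:gtl}
Let $1/4\leq\alpha\leq1/3$, and suppose that Theorem~\ref{thm:upper} holds for $\delta=1/2$ with $\eps^{1-1/\alpha}$ in place of $\eps^{-3}$. Then for $0<t\leq1$ there are $O(t^{-1/\alpha})$ odd primes with $\lambda(p)\geq t$. Hence, for each $\alpha'<\alpha$, almost all primes satisfy $\lambda(p)\leq p^{-\alpha'}$.
\end{theorem}

\begin{remark}[The remaining gap]
We do not determine the exact exponent. If \eqref{eq:hyp} holds with $\alpha=1/3$, then Theorem~\ref{thm:lower} is sharp up to the value of $c(\delta)$. On the other hand, any exponent smaller than $3$ in Theorem~\ref{thm:upper} would improve the local exponent $1/4$ for almost all primes.

Such an improvement has to distinguish prime fields from other finite fields. Indeed, on $\F_{p^2}$ write $\bar x=x^p$, and for $x\neq0$ set
\[
f_1(x,y):=e_p(-2x\bar x),\qquad f_2(x,y):=e_p(-y\bar x/x-\bar yx/\bar x),
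\]
with $f_1(0,y):=1$ and $f_2(0,y):=0$. The columns of $f_2$ have mean zero. For $x\neq0$, the function $d\mapsto f_1(x+d,y)f_2(x,y+d^2)$ is a unimodular constant times $e_p(-2s-s^2/(x\bar x))$, where $s=\bar xd+x\bar d\in\F_p$. Its mean therefore has modulus exactly $|\F_{p^2}|^{-1/4}$.
\end{remark}

\subsection{Previous work}
\subsubsection{Thresholds for popular differences}
Green \cite{Green} found popular differences for three-term arithmetic progressions, and Fox, Pham and Zhao \cite{FPZ} proved that the threshold there is of tower type. For \eqref{eq:config}, the qualitative form of Theorem~\ref{thm:ltg} is due to Chu, Frantzikinakis and Host \cite{CFH}. Doubly exponential thresholds were obtained by Lyall and Magyar \cite{LM} for two-point polynomial patterns, and by Shao and Wang \cite{SW} for one-dimensional progressions of distinct degrees. Guo, Miao and Zhan \cite{GMZ} have extended the density bound of \cite{PPS} to higher dimensions.

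The work closest to ours is \cite{PPS}, which also raises the problem of finding the true threshold in theorems of this kind. We use its inverse theorem as a black box. We also follow it in running an energy increment, and in comparing our count with the number of triples $(x,y)$, $(x',y)$, $(x,y')$. The difference is that in our argument the exponent in the inverse theorem affects only the constant $C$.

\subsubsection{Local estimates and major arcs}
Bourgain and Chang \cite{BC} obtained a power saving for $x$, $x+d$, $x+d^2$ over $\F_p$, and Han, Lacey and Yang \cite{HLY} did so for \eqref{eq:config}. Our bound for $\kappa(q)$ begins with the second moment expansion used in these papers. Like Lewko's recent work \cite{Lewko} on the one-dimensional problem, it needs only Weil's bound in one variable. The lower bound for $\lambda(p)$ exploits the familiar sixth-power tail of quadratic Weyl sums, for which see \cite{CM}.

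Converting an inverse theorem into a major arc approximation is an idea from \cite{KMT,KMPWW}, where it is done with the multiplier theorem of Ionescu and Wainger \cite{IW}. We use a simple moment estimate instead (Lemma~\ref{lem:moments}). An estimate of the same type, also proved with conditional square functions, appears in \cite{OpenAI}.

\section{An outline of our argument}

This section is heuristic, and nothing in it is used later.

Suppose that modulo each prime $p\sim P$ there is a set whose configuration count falls short of $\delta^3$ by $\eps=P^{-\alpha}$ whenever $p\nmid d$. Divide $[N]^2$ into vertical strips, and use a different prime in each strip. A difference $d$ can then be popular only if it is divisible by a proportion $\gg\eps$ of these primes. This forces
\[
\log|d|\gg\eps P=\eps^{1-1/\alpha}.
\]
Square-root cancellation would give $\alpha=1/2$. However, each column is free to choose its own vertical frequency. It can therefore select the largest of about $p$ quadratic Weyl sums, and this exceeds the typical size $p^{-1/2}$ by a factor $p^{1/6}$. So we may take $\alpha=1/3$.

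For the upper bound we show that nothing worse happens. The inverse theorem reduces the count to a sum over rational frequencies with denominators $q\leq\eps^{-O(1)}$. We can afford to make $d$ divisible by suitable powers of all primes up to $\eps^{-2}$. A denominator with two distinct prime factors beyond this point has $\kappa(q)\ll\eps$, and is negligible. What remains is an error of the form
\[
\sum_{p\leq\eps^{-1/\alpha}}p^{-\alpha}b_p,
\]
where $b_p$ is the energy carried by the powers of $p$. If this error exceeds $\eps$, we make $d$ divisible by powers of just the $\sum_pp^{-\alpha}$ primes with the most energy. This gains energy $\eps$ and adds about $\eps^{1-1/\alpha}$ to $\log|d|$.

We cannot afford to repeat this step $1/\eps$ times. Fortunately, energy that has already been gained raises the main term above $\delta^3$. The next failure must then be caused by a larger error, which yields a larger increment at a smaller cost. The costs form a geometric series.

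\subsection{Paper organisation}
Theorem~\ref{thm:local} is proved in \S\ref{sec:local}. We pass to rational frequencies in \S\ref{sec:major}, obtain the energy increment in \S\ref{sec:energy}, and iterate it in \S\ref{sec:popular}. Theorems~\ref{thm:lower} and~\ref{thm:gtl} are proved in \S\ref{sec:lower}, which depends only on \S\ref{sec:local}. Appendix~\ref{sec:notation} lists our conventions.

\section{The local counting operator}\label{sec:local}

For $\xi,\zeta\in\mathbb Q/\Z$, let $G(\xi,\zeta)$ be the mean of $d\mapsto e(\xi d+\zeta d^2)$ over a period. Suppose that $\zeta=b/q$ in lowest terms, with $q$ odd. Shifting $d$ by $q$ shows that $G(\xi,\zeta)=0$ unless $\den\xi\mid q$. The classical evaluation of Gauss sums gives
\begin{equation}\label{eq:gauss}
G(a/q,b/q)=\iota_q\Bigl(\frac bq\Bigr)q^{-1/2}e_q\Bigl(-\frac{a^2}{4b}\Bigr),\qquad|\iota_q|=1.
\end{equation}

\begin{lemma}[A matrix of quadratic phases]\label{lem:matrix}
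Let $r$ be odd and let $h',k',k$ be integers with $(h',k',r)=1$. Suppose that every prime dividing $(k',r)$ divides $k$. Then the matrix
\[
\mathsf T(a,b):=e_r\Bigl(\frac{k'a^2-2h'ab}{4b(b+k)}\Bigr),
\]
indexed by $a,b\in\Z/r\Z$ with $(b(b+k),r)=1$, has $\ell^2$ operator norm at most $4^{\Omega(r)}r\rad(r)^{-1/2}$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\mathsf T$ is a tensor product of matrices of the same kind with prime power moduli. So we may assume that $r=p^j$.

Suppose first that $j\geq2$. Column $b$ is the function $a\mapsto e_r(A_ba^2+A_b'a)$, where
\[
A_b=\frac{k'}{4b(b+k)},\qquad A_b'=-\frac{h'}{2(b+k)}.
\]
Two columns have inner product of modulus at most $r^{1/2}\leq r/p$, unless their pairs $(A_b,A_b')$ agree modulo $p$. As one of $h',k'$ is a unit, each pair modulo $p$ arises from at most $2r/p$ values of $b$. The Gram matrix thus has absolute row sums at most $3r^2/p$, which suffices.

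Now let $r=p$. For a non-zero polynomial $F(t)=c_1t+c_2t^2$ over $\F_p$, consider the matrix
\[
\mathsf S_F(s,l):=\sum_{t:\,st=l}e_p(F(t))\qquad(s,l\in\F_p).
\]
Its restriction to $s,l\neq0$ is a convolution on $\F_p^\times$. The eigenvalues are the sums $\sum_{t\neq0}\chi(t)e_p(F(t))$ over multiplicative characters $\chi$, and Weil's bound shows that these have modulus at most $2\sqrt p$. All other non-zero entries lie in the column $l=0$, whose norm is at most $\sqrt{2p}$. Hence $\|\mathsf S_F\|\leq4\sqrt p$.

If $p\mid k$, then $\mathsf T(a,b)=\mathsf S_F(b,a)$ with $F(t)=k't^2/4-h't/2$, and we are done. Otherwise $p\nmid k'$, and we can write $k'=wk$ and $h'=wh$ with $w\in\F_p^\times$. By \eqref{eq:gauss}, up to a unimodular function of $b$, the entry $\mathsf T(a,b)$ equals
\[
\frac1p\sum_{d,d'}e_p\bigl(w[(a+h)d+(b+k)d^2-ad'-bd'^2]\bigr).
\]
Substituting $d=t+s$ and $d'=t-s$ turns this into
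\[
\frac1p\sum_{s,l}e_p\bigl(w[2as+hs+ks^2]\bigr)\,\mathsf S_F(s,l)\,e_p\bigl(w[4b+2k]l\bigr),\qquad F(t)=w(ht+kt^2).
\]
This is $\mathsf S_F$ multiplied on each side by a unitary matrix, so again $\|\mathsf T\|\leq4\sqrt p$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:local}]
Write
\[
f_1(x,y)=n_1(y)\sum_au_y(a)e_q(ax),\qquad f_2(x,y)=n_2(x)\sum_bv_x(b)e_q(by),
\]
where $u_y,v_x$ are unit vectors in $\ell^2(\Z/q\Z)$ and each $v_x$ is supported on units. Then $B_q(f_1,f_2)(x,y)=n_1(y)n_2(x)\rho(x,y)$, with
\[
\rho(x,y):=\sum_{a,b}u_y(a)v_x(b)G(a/q,b/q)e_q(ax+by).
\]
By Cauchy--Schwarz, it suffices to show that $\|\rho\|_2^2\leq8^{\Omega(q)}\rad(q)^{-1/2}$. Expanding the square,
\begin{equation}\label{eq:second}
\|\rho\|_2^2=\sum_{h,k}\sum_{a,b}U_{h,k}(a)V_{h,k}(b)\,G\Bigl(\frac{a+h}q,\frac{b+k}q\Bigr)\overline{G\Bigl(\frac aq,\frac bq\Bigr)},
\end{equation}
where
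\[
U_{h,k}(a):=\E_yu_y(a+h)\overline{u_y(a)}e_q(ky),\qquad
V_{h,k}(b):=\E_xv_x(b+k)\overline{v_x(b)}e_q(hx).
\]

Fix $g\mid q$, put $r=q/g$, and consider the pairs $(h,k)=(gh',gk')$ with $(h,k,q)=g$. On the support of $V_{h,k}$, the product of Gauss sums in \eqref{eq:second} is
\[
\frac1q\Bigl(\frac{b(b+k)}q\Bigr)e_r\Bigl(-\frac{hh'}{4(b+k)}\Bigr)\mathsf T(a,b),
\]
with $\mathsf T$ as in Lemma~\ref{lem:matrix}. This depends only on $a$ and $b$ modulo $r$, because a prime dividing $q$ but not $r$ divides $k$ and so contributes $1$ to the Jacobi symbol. We may therefore replace $U_{h,k}$ and $V_{h,k}$ by their sums $\widetilde U_{h,k},\widetilde V_{h,k}$ over residue classes modulo $r$.

For $a\in\Z/r\Z$ let $m_y(a):=\sum_{a'\equiv a\,(r)}|u_y(a')|^2$, so that $\sum_am_y(a)=1$. Parseval's identity in $k$, followed by Cauchy--Schwarz, gives
\[
\sum_{h\equiv0\,(g)}\sum_k\|\widetilde U_{h,k}\|_{\ell^2}^2
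\leq\E_y\sum_{h'\bmod r}\ \sum_{a\bmod r}m_y(a+gh')m_y(a)\leq(g,r).
\]
The same holds for $\widetilde V$ with the roles of $h$ and $k$ exchanged. By Lemma~\ref{lem:matrix}, the pairs under consideration contribute at most
\[
4^{\Omega(q)}\frac{(g,r)}g\rad(r)^{-1/2}\leq4^{\Omega(q)}\rad(q)^{-1/2}.
\]
Here we used that every prime dividing $q$ but not $r$ divides $g/(g,r)$. There are at most $2^{\Omega(q)}$ choices for $g$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:local}]
Taking $f_1=1$ and $f_2=e_p(y)$ shows that $\lambda(p)>0$, so we may assume that $p$ is large. For $\beta\in\T^2$ put
\[
S(\beta):=\E_{0\leq t<p}\,e(\beta_1t+\beta_2t^2).
\]
Let $Q=cp^{2/3}$, with $c>0$ a small absolute constant. Let $\cB\subset\T^2$ be the union of the boxes
\[
\|\beta_1-a_1/r\|_\T\leq\frac1{20p},\qquad\|\beta_2-a_2/r\|_\T\leq\frac1{20p^2},
\]
over odd $r\leq Q$ and $a_1,a_2\bmod r$ with $(a_2,r)=1$. These boxes are disjoint, so $\cB$ has measure $|\cB|\asymp Q^3p^{-3}\asymp1/p$. On such a box, write $\beta_j=a_j/r+\gamma_j$. Partial summation gives
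\[
S(\beta)=G(a_1/r,a_2/r)\,\E_{0\leq t<p}\,e(\gamma_1t+\gamma_2t^2)+O(r/p).
\]
The last average has real part at least $1/2$. So if $c$ is small enough, then
\begin{equation}\label{eq:large}
|S(\beta)|\geq\tfrac14r^{-1/2}\geq\tfrac14p^{-1/3}\qquad(\beta\in\cB).
\end{equation}

We claim that each coset $\beta+p^{-1}\Z^2$ meets $\cB$ in $O(p)$ points. It meets each box at most once, and can do so only if $\|pa_2/r-p\beta_2\|_\T\leq1/p$. Multiplication by $p$ permutes the fractions in $\T$ with denominator at most $Q$, and these are $Q^{-2}$-separated. There are thus $O(Q^2/p)$ choices for $a_2/r$, and at most $Q$ for $a_1$. This proves the claim.

Choose $\theta\in\T^2$ and $x\in\F_p$ uniformly at random, and let
\[
Y:=\#\{b\in\F_p^\times:\theta+(-2bx/p,\,b/p)\in\cB\}.
\]
Then $\E Y=(p-1)|\cB|\asymp1$. If $b\neq b'$, then $2(b-b')x$ is uniform on $\F_p$. Hence, by the claim,
\[
\E Y(Y-1)\leq\sum_{v\in p^{-1}\Z^2/\Z^2}|\cB\cap(\cB+v)|\ll p|\cB|\ll1.
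\]
It follows that $Y>0$ with probability $\gg1$. We can therefore fix $\theta$ and a function $b:\F_p\to\F_p^\times$ such that
\[
\beta(x):=\theta+(-2b(x)x/p,\,b(x)/p)\in\cB
\]
for $\gg p$ values of $x$. Identifying $\F_p$ with $\{0,\dots,p-1\}$, set
\[
f_1(x,y):=e(\theta_1x+\theta_2x^2),\qquad f_2(x,y):=e_p(b(x)y).
\]
Then $f_2$ is primitive, and the substitution $t=x+d$ shows that $|B_p(f_1,f_2)(x,y)|=|S(\beta(x))|$. Now apply \eqref{eq:large}.
\end{proof}

\section{Reduction to rational frequencies}\label{sec:major}

Let $\mu_L(d):=L^{-1}(1-|d|/L)_+$. On a system, define the counting operator
\[
\Lambda_L(f_0,f_1,f_2):=\sum_d\mu_L(d)\int f_0\cdot T_1^df_1\cdot T_2^{d^2}f_2.
\]
The following is our only input from \cite{PPS}.

\begin{theorem}[Inverse theorem {\cite[Theorems 5.1 and 5.2]{PPS}}]\label{thm:inverse}
Let $0<\tau\leq1/2$, and let $g_0,g_1,g_2:\Z^2\to\C$ be $1$-bounded, with
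\[
\Bigl|\E_{x\in[L]}\E_{y\in[L^2]}\sum_d\mu_L(d)g_0(x,y)g_1(x+d,y)g_2(x,y+d^2)\Bigr|\geq\tau.
\]
Put $J_1=[-L,2L]\cap\Z$ and $J_2=[2L^2]$. Unless $L\leq\tau^{-O(1)}$, there are $\beta_1,\beta_2\in\T$ and positive integers $q_1,q_2\leq\tau^{-O(1)}$ with $\|q_i\beta_i\|_\T\leq\tau^{-O(1)}L^{-i}$ and
\[
\E_{y\in[L^2]}\bigl|\E_{x\in J_1}g_1(x,y)e(-\beta_1x)\bigr|\geq\tau^{O(1)},\qquad
\E_{x\in[L]}\bigl|\E_{y\in J_2}g_2(x,y)e(-\beta_2y)\bigr|\geq\tau^{O(1)}.
\]
\end{theorem}

\begin{corollary}[Inverse theorem for systems]\label{cor:inverse}
There is an absolute positive integer $C_0$ with the following property. Let $0<\tau\leq1/2$ and $L\geq\tau^{-C_0}$, and let $f_0,f_1,f_2$ be $1$-bounded functions on a system with $|\Lambda_L(f_0,f_1,f_2)|\geq\tau$. Then for each $i\in\{1,2\}$ there are $\beta\in\T$ and $1\leq q\leq\tau^{-C_0}$ such that $\|q\beta\|_\T\leq\tau^{-C_0}L^{-i}$ and
\[
\bigl\|\E_{n\in J_i}e(-\beta n)T_i^nf_i\bigr\|_2\geq\tau^{C_0}.
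\]
\end{corollary}

\begin{proof}
For $z$ in a set of measure at least $\tau/2$, Theorem~\ref{thm:inverse} applies to the functions $g_j(x,y)=f_j(T_1^xT_2^yz)$, with $\tau/2$ in place of $\tau$. Its conclusion survives a perturbation of $\beta_i$ by $\tau^{O(1)}L^{-i}$, so we may take $\beta_i$ from a fixed set of size $\tau^{-O(1)}$. Pigeon-hole a common value, integrate in $z$, and bound the $L^1$ norm by the $L^2$ norm.
\end{proof}

For the rest of this section, $f:X\to[0,1]$ has mean $\delta$, and $\eta\in(0,\delta^3]$ is smaller than a suitable absolute constant. Put $C_1:=4C_0+1$ and $m:=C_1+1$, and define
\begin{equation}\label{eq:parameters}
M:=(\delta/\eta)^2,\qquad K:=\lceil\eta^{-C_1}\rceil,\qquad R:=K^{6m+7},\qquad W:=\prod_{p\leq M}p^{\lfloor\log K/\log p\rfloor}.
\end{equation}
Since $M\geq\eta^{-4/3}$ we have $K\leq M^{C_1}$, so Chebyshev's estimate gives
\begin{equation}\label{eq:cost}
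\log(RW)\ll M.
\end{equation}
Let $\cQ$ be the set of positive integers $q\leq K$ with no prime factor $p\leq M$, and let
\[
\cF:=\{\xi\in\mathbb Q/\Z:\den\xi\in\cQ\}.
\]
Then $|\cF|\leq K^2$, and each $q\in\cQ$ is odd, coprime to $W$, and has $\Omega(q)\leq C_1$. Finally, fix an integer $\ell\geq WR^3$ and put $L:=RW\ell$.

For $i\in\{1,2\}$ and $\xi\in\cF$, define
\[
f_{i,\xi}:=\E_{n\in W^i\cdot[\ell^i]}\,e(-\xi n)T_i^nf,\qquad
f_i^\sharp:=\sum_{\xi\in\cF}f_{i,\xi},\qquad
\nu_i(\theta):=\E_{n\in W^i\cdot[\ell^i]}\,e(n\theta).
\]
In the spectral representation of $T_i$, the map $f\mapsto f_{i,\xi}$ is multiplication by $\nu_i(\theta-\xi)$. The $f_{i,\xi}$ are approximate eigenfunctions: pointwise on $X$,
\begin{equation}\label{eq:eigen}
T_i^nf_{i,\xi}=e(\xi n)f_{i,\xi}+O\bigl(|n|/(W\ell)^i\bigr)\qquad(n\in W^i\Z).
\end{equation}
We shall average over the short progression $I:=W^2\cdot[R]$.

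We use the large sieve in the following form. If $P$ is a finite arithmetic progression and $\xi$ runs over distinct fractions in $\T$ whose denominators are at most $K$ and coprime to the step of $P$, then
\begin{equation}\label{eq:sieve}
\sum_\xi\Bigl|\sum_{n\in P}\phi(n)e(\xi n)\Bigr|^2\leq(|P|+K^2)\sum_{n\in P}|\phi(n)|^2.
\end{equation}
In particular,
\begin{equation}\label{eq:bessel}
\sum_{q\in\cQ}E_q\ll\delta,\qquad\text{where}\qquad E_q:=\sum_{i=1}^2\ \sum_{\den\xi=q}\|f_{i,\xi}\|_2^2.
\end{equation}

\begin{lemma}[Moments of the approximant]\label{lem:moments}
We have $\|f_i^\sharp\|_{2m}\ll1$.
\end{lemma}

\begin{proof}
Fix $z\in X$, put $\phi(n):=f(T_i^nz)$, and consider the periodic function
\[
g(x):=\sum_{\xi\in\cF}f_{i,\xi}(z)e(\xi x)=\sum_{q\in\cQ}g_q(x),\qquad
g_q(x):=\E_{n\in W^i\cdot[\ell^i]}\,\phi(n)c_q(x-n),
\]
where $c_q$ is Ramanujan's sum. By \eqref{eq:eigen}, $f_i^\sharp(T_i^xz)=g(x)+O(1)$ for $x\in I$. Expanding $|g|^{2m}$ into characters shows that its mean over $I$ differs from its mean over a period by $O(K^{6m}/R)$. So it suffices to prove that $\E|g(x)|^{2m}\ll1$ when $x$ is uniform modulo the least common multiple of $\cQ$.

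Such an $x$ has independent coordinates $x_p$, one for each prime. The function $g_q$ depends only on the coordinates with $p\mid q$, and has mean zero in each of them. We use the square function inequality for Hoeffding decompositions \cite{Bourgain}: if each $h_S$ depends only on the coordinates in $S$ and has mean zero in each, then
\[
\Bigl\|\sum_{|S|=k}h_S\Bigr\|_{2m}\ll_{k,m}\Bigl\|\Bigl(\sum_{|S|=k}|h_S|^2\Bigr)^{1/2}\Bigr\|_{2m}.
\]
(To see this, colour the coordinates randomly with $k$ colours, keep the sets $S$ receiving every colour, and apply the Hilbert space Marcinkiewicz--Zygmund inequality once for each colour.) Here $k\leq C_1$, and only $O(1)$ elements of $\cQ$ have a given radical. Hence
\begin{equation}\label{eq:square}
\E|g|^{2m}\ll\sum_{q_1,\dots,q_m\in\cQ}\E|g_{q_1}|^2\cdots|g_{q_m}|^2.
\end{equation}

We claim that for any set $U$ of at most $mC_1$ primes,
\begin{equation}\label{eq:conditional}
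\sum_{q\in\cQ}\E\bigl(|g_q|^2\bigm|(x_p)_{p\in U}\bigr)\ll1.
\end{equation}
Write $q=st$, where $t$ is composed of primes in $U$ and $s$ of primes outside $U$. There are $O(1)$ choices for $t$. Since $c_{st}=c_sc_t$, Parseval's identity shows that a given $t$ contributes
\[
\sum_s\sum_{\den\xi=s}\bigl|\E_{n\in W^i\cdot[\ell^i]}\,\phi(n)c_t(x-n)e(-\xi n)\bigr|^2.
\]
Now $c_t(x-n)$ is a signed sum of $O(1)$ functions $k1_{n\equiv x\,(k)}$ with $k\mid t$. Applying \eqref{eq:sieve} on each subprogression $n\equiv x\pmod k$ proves \eqref{eq:conditional}.

Take $U$ to be the set of primes dividing $q_1\cdots q_{m-1}$. Then \eqref{eq:conditional} removes the sum over $q_m$ from \eqref{eq:square}, at the cost of a constant. The other variables are removed in the same way.
\end{proof}

\begin{lemma}[Discarding the minor arcs]\label{lem:minor}
We have $\Lambda_L(f,f,f)=\Lambda_L(f,f_1^\sharp,f_2^\sharp)+O(\eta)$.
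\end{lemma}

\begin{proof}
Let $\tilde f_i$ equal $f_i^\sharp$ where $|f_i^\sharp|\leq1/\eta$, and vanish elsewhere. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:truncate}
\|f_i^\sharp-\tilde f_i\|_2\ll\eta^{m-1}=\eta^{4C_0+1}.
\end{equation}
It therefore suffices to show that $\Lambda_L(f,f-\tilde f_1,f)$ and $\Lambda_L(f,\tilde f_1,f-\tilde f_2)$ have modulus at most $\eta$. Suppose not. Multiply the last two arguments by $\eta/2$ and apply Corollary~\ref{cor:inverse} with $\tau=\eta^4$. Using \eqref{eq:truncate}, we find $i\in\{1,2\}$ and a frequency $\beta$, within $KL^{-i}$ of a fraction $a/q$ with $q\leq K$, such that
\begin{equation}\label{eq:correlation}
\bigl\|\E_{n\in J_i}e(-\beta n)T_i^n(f-f_i^\sharp)\bigr\|_2\geq\tfrac12\eta^{4C_0}.
\end{equation}

By the definition of $W$, we can write $a/q=a'/W+\xi_0$ with $a'\in\Z$ and $\xi_0\in\cF$. If $\|\theta-\beta\|_\T\leq KL^{-i}$, then for every $\xi\in\cF$ we have
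\[
\nu_i(\theta-\xi)=\nu_i(\xi_0-\xi)+O(K/R)=1_{\xi=\xi_0}+O(K^2/R).
\]
So the multiplier $1-\sum_\xi\nu_i(\theta-\xi)$, which sends $f$ to $f-f_i^\sharp$, is $O(1/K)$ at these $\theta$. At all other $\theta$ we have $|\E_{n\in J_i}e(n(\theta-\beta))|\leq1/K$. By the spectral theorem, the left side of \eqref{eq:correlation} is
\[
\ll K^{-1}\bigl(\|f\|_2+\|f-f_i^\sharp\|_2\bigr)\ll\eta^{4C_0+1}.
\]
This is a contradiction when $\eta$ is small.
\end{proof}

\begin{lemma}[Denominators with large prime factors]\label{lem:rough}
We have
\[
\Lambda_L(f,f_1^\sharp,f_2^\sharp)=\Lambda_L(f,f_{1,0},f_{2,0})+O\Bigl(\eta+\sum_{p^j\in\cQ,\ j\geq1}\kappa(p^j)E_{p^j}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\xi,\zeta\in\cF$. In $\Lambda_L(f,f_{1,\xi},f_{2,\zeta})$, translate the integrand by $T_1^xT_2^y$, replace $d$ by $d+t$, and average over $x,y,t\in I$. The shift changes the weight $\mu_L$ by $O(1/R)$ in $\ell^1$. For $|d|\leq L$, both $x+t$ and $y+(d+t)^2-d^2$ lie in $W^2\Z$, and \eqref{eq:eigen} applies to them with error $O(1/R)$, because $\ell\geq WR^3$. Moreover,
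\[
\E_{t\in I}\,e\bigl(\xi(d+t)+\zeta(d+t)^2\bigr)=G(\xi,\zeta)+O(K^2/R).
\]
Summing over $\xi$ and $\zeta$, we see that up to an error $O(K^6/R)=O(\eta)$, the quantity $\Lambda_L(f,f_1^\sharp,f_2^\sharp)$ equals
\begin{equation}\label{eq:model}
\sum_d\mu_L(d)\int\E_{x,y\in I}\,F(x,y)\sum_{\xi,\zeta\in\cF}u_y(\xi)v_x(\zeta)G(\xi,\zeta)e(\xi x+\zeta y),
\end{equation}
where
\[
F(x,y):=T_1^xT_2^yf,\qquad
u_y(\xi):=e(-\xi d)T_1^dT_2^yf_{1,\xi},\qquad
v_x(\zeta):=e(-\zeta d^2)T_1^xT_2^{d^2}f_{2,\zeta}.
\]
Only terms with $\den\xi\mid\den\zeta$ contribute, and $\xi=\zeta=0$ gives $\Lambda_L(f,f_{1,0},f_{2,0})$. We estimate the others with $d$ and the point of $X$ fixed, and then integrate.

\emph{Equal denominators.} Fix $q>1$ and consider the terms with $\den\xi=\den\zeta=q$. Cut $I$ into blocks of $q$ consecutive terms, completing the last block with terms at which $u$ and $v$ are zero. Each block is a complete residue system modulo $q$. On a product of two blocks, the inner sum in \eqref{eq:model} is $B_q(g_1,g_2)(x,y)$, where
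\[
g_1(x,y)=\sum_{\den\xi=q}u_y(\xi)e(\xi x),\qquad g_2(x,y)=\sum_{\den\zeta=q}v_x(\zeta)e(\zeta y).
\]
Its $L^1$ norm is at most $\kappa(q)(\|g_1\|_2^2+\|g_2\|_2^2)$. Hence these terms contribute $O(\kappa(q)E_q)$. If $q$ is not a prime power, then $\kappa(q)\ll M^{-1/2}$ by Theorem~\ref{thm:local}. By \eqref{eq:bessel}, all such $q$ together contribute $O(\delta M^{-1/2})=O(\eta)$.

\emph{Unequal denominators.} Let $\xi=a/s$ and $\zeta=b/q$ in lowest terms, where $s$ is a proper divisor of $q$. Then $q/s>M$. By \eqref{eq:gauss},
\[
G(\xi,\zeta)=G(0,\zeta)e_s(-ca^2),\qquad|G(0,\zeta)|\leq(Ms)^{-1/2},
\]
where the residue $c=c(\zeta,s)\equiv(q/s)/(4b)\pmod s$ does not depend on $a$. For $s\in\cQ$ and any $c\bmod s$, put
\[
\Phi_{s,c}(x,y):=s^{-1/2}\sum_{(a,s)=1}u_y(a/s)e_s(ax-ca^2).
\]
The terms in question contribute at most
\[
M^{-1/2}\,\E_{x\in I}\sum_{\zeta\in\cF}|v_x(\zeta)|\sum_{s\mid\den\zeta}\bigl|\E_{y\in I}F(x,y)\Phi_{s,c(\zeta,s)}(x,y)e(\zeta y)\bigr|.
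\]
Apply Cauchy--Schwarz in $(x,\zeta,s)$, noting that $\den\zeta$ has $O(1)$ divisors. Then enlarge the second factor to a sum over all $(s,c,\zeta)$, and use \eqref{eq:sieve} for the sum over $\zeta$. As $|F|\leq1$, the result is
\[
\ll M^{-1/2}\Bigl(\E_{x\in I}\sum_\zeta|v_x(\zeta)|^2\Bigr)^{1/2}\Bigl(\E_{x,y\in I}\sum_{s\in\cQ}\sum_{c\bmod s}|\Phi_{s,c}(x,y)|^2\Bigr)^{1/2}.
\]
Orthogonality in $x$ gives $\E_{x\in I}|\Phi_{s,c}(x,y)|^2\ll s^{-1}\sum_{(a,s)=1}|u_y(a/s)|^2$. So the last bracket is $O(\E_{y\in I}\sum_\xi|u_y(\xi)|^2)$. After integration, \eqref{eq:bessel} again gives $O(\delta M^{-1/2})=O(\eta)$.
\end{proof}

\section{Energy increment}\label{sec:energy}

Let $\sigma_i$ be the spectral measure of $f-\delta$ with respect to $T_i$, so that
\[
\int(f-\delta)\,T_i^n(f-\delta)=\int_\T e(n\theta)\,d\sigma_i(\theta).
\]
It has mass at most $\delta$. For a positive integer $D$ and a real $H>0$, define
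\begin{equation}\label{eq:energy}
\fM_i(D,H):=\{\theta\in\T:\|D^i\theta\|_\T\leq H^{-i}\},\qquad
\cE(D,H):=\sum_{i=1}^2\sigma_i(\fM_i(D,H))\leq2\delta.
\end{equation}
We first show that energy raises the main term. The argument is the usual entropy proof of the Blakley--Roy inequality, with the error term retained.

\begin{lemma}[Energy increases the main term]\label{lem:stability}
Let $H_1,H_2$ be positive integers, and put
\[
r_i:=\sum_n\mu_{H_i}(n)T_i^nf,\qquad V:=\sum_{i=1}^2\int\widehat\mu_{H_i}\,d\sigma_i.
\]
Then $\int fr_1r_2\geq\delta^3+\frac12\delta^2V$.
\end{lemma}

\begin{proof}
On $X\times[H_1]\times[H_2]$, let $F=f(T_1^xT_2^yz)$, and let $\rho_1=\E_xF$ and $\rho_2=\E_yF$. Then $\int fr_1r_2=\E F\rho_1\rho_2$. Each $\rho_i$ has mean $\delta$, and their variances sum to $V$. Since $t\log t$ has second derivative at least $1$ on $(0,1]$,
\[
\E F\log(\rho_1\rho_2)=\E\rho_1\log\rho_1+\E\rho_2\log\rho_2\geq2\delta\log\delta+V/2.
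\]
Jensen's inequality for the probability density $F/\delta$ now gives
\[
\E F\rho_1\rho_2\geq\delta^3\exp\bigl(V/(2\delta)\bigr)\geq\delta^3+\tfrac12\delta^2V.\qedhere
\]
\end{proof}

\begin{theorem}[Energy increment]\label{thm:increment}
Assume \eqref{eq:hyp}, with $1/4\leq\alpha\leq1/3$. There are constants $c,C>0$ for which the following holds. Let $0<\eps\leq\delta^3$, put
\[
h:=\eps+\delta^2\cE(D,H),
\]
and suppose that $H\geq\exp(C(\delta/h)^2)$. If \eqref{eq:popular} fails for all $0<|d|\leq DH$, then there are $D',H'$ with $D'H'\leq DH$ which satisfy one of the following:
\begin{enumerate}
\item[(a)] $\cE(D',H')\geq\cE(D,H)+c\delta^2h$ and $\log(H/H')\leq C(\delta/h)^2$;
\item[(b)] $\cE(D',H')\geq\cE(D,H)+ch$ and $\log(H/H')\leq C(\delta/h)^{1/\alpha-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $(T_1,T_2)$ by $(T_1^D,T_2^{D^2})$ turns $\cE(Q,H)$ into $\cE(DQ,H)$, so we may assume that $D=1$. Note that $h\leq3\delta^3$. We apply \S\ref{sec:major} with
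\[
\eta:=c_0h,\qquad\ell:=\lfloor H/(R^3W)\rfloor,
\]
where $c_0>0$ is a small constant chosen below. Until then, implied constants do not depend on $c_0$. By \eqref{eq:cost}, we have $\ell\geq WR^3$ if $C$ is large in terms of $c_0$.

\emph{Step 1: the available increments.} Let $\fN_i:=\fM_i(W,\ell/R)$. This set contains $\fM_i(1,H)$, and $|\nu_i|\leq1/R$ outside it. Its translates $\xi+\fN_i$ with $\xi\in\cF$ are disjoint, since $\|W^i(\xi-\xi')\|_\T\geq K^{-2}$ for $\xi\neq\xi'$. Define
\[
a_1:=\sum_{i=1}^2\sigma_i\bigl(\fN_i\setminus\fM_i(1,H)\bigr),\qquad
a_q:=\sum_{i=1}^2\ \sum_{\den\xi=q}\sigma_i(\xi+\fN_i)\quad(1<q\in\cQ).
\]
Then $\sum_qa_q\leq2\delta$. For $\xi\neq0$ we have
\[
\|f_{i,\xi}\|_2^2=\delta^2|\nu_i(-\xi)|^2+\int|\nu_i(\theta-\xi)|^2\,d\sigma_i(\theta)\leq\sigma_i(\xi+\fN_i)+2R^{-2}.
\]
Put $b_p:=\sum_{j\geq1,\ p^j\in\cQ}a_{p^j}$ and $P:=(\delta/\eta)^{1/\alpha}$. Then $\sum_{p>P}p^{-\alpha}b_p\leq2\eta$. Lemmas~\ref{lem:minor} and~\ref{lem:rough}, together with \eqref{eq:hyp} for $j\leq C_1$, therefore give
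\begin{equation}\label{eq:comparison}
\Lambda_L(f,f,f)\geq\Lambda_L(f,f_{1,0},f_{2,0})-O\Bigl(\eta+\sum_{p\leq P}p^{-\alpha}b_p\Bigr).
\end{equation}
Moreover, $\xi+\fN_i\subset\fM_i(WQ,\ell/(RQ))$ whenever $\den\xi\mid Q$. So for every positive integer $Q$,
\begin{equation}\label{eq:gain}
\cE\bigl(WQ,\ell/(RQ)\bigr)\geq\cE(1,H)+\sum_{q\in\cQ,\ q\mid Q}a_q.
\end{equation}

\emph{Step 2: the main term.} Take $r_i$ and $V$ from Lemma~\ref{lem:stability}, with $H_i=(RL)^i$. Since $RL\leq H/R$, both $\nu_i$ and $\widehat\mu_{H_i}$ are $1+O(1/R)$ on $\fM_i(1,H)$. Both are $O(1/R)$ outside $\fN_i$. Hence
\begin{equation}\label{eq:VZ}
V\geq\tfrac12\cE(1,H),\qquad
Z:=\sum_{i=1}^2\int|\nu_i-\widehat\mu_{H_i}|\,d\sigma_i\leq2a_1+O(1/R).
\end{equation}
Write $f_{i,0}=r_i+w_i$. The spectral theorem gives, for all $n$,
\[
\|r_i-\delta\|_2^2\leq V,\qquad\|w_i\|_2^2\leq2Z,\qquad\Bigl|\int f\cdot T_i^nw_i\Bigr|\leq Z.
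\]
Splitting $r_2=\delta+(r_2-\delta)$, we deduce that
\[
\Bigl|\int fr_2\cdot T_1^dw_1\Bigr|\leq Z+\sqrt{2VZ}.
\]
The same bound holds for $\int fr_1\cdot T_2^{d^2}w_2$, while $|\int f\cdot T_1^dw_1\cdot T_2^{d^2}w_2|\leq2Z$. Also $T_i^{d^i}r_i=r_i+O(1/R)$ for $|d|\leq L$. Lemma~\ref{lem:stability} now yields
\begin{align*}
\Lambda_L(f,f_{1,0},f_{2,0})
&\geq\delta^3+\tfrac12\delta^2V-O\bigl(\sqrt{VZ}+Z+1/R\bigr)\\
&\geq\delta^3+\tfrac14\delta^2V-O\bigl(\delta^{-2}Z+1/R\bigr)\\
&\geq\delta^3+\tfrac18\delta^2\cE(1,H)-O\bigl(\delta^{-2}a_1+\eta\bigr),
\end{align*}
where the last line uses \eqref{eq:VZ}.

\emph{Step 3: choosing the modulus.} Since $L\leq H$ and $\mu_L(0)=1/L$, our hypothesis gives $\Lambda_L(f,f,f)\leq\delta^3-\eps+1/L$. Combining this with \eqref{eq:comparison} and Step 2,
\[
h\ll\eta+\delta^{-2}a_1+\sum_{p\leq P}p^{-\alpha}b_p.
\]
Fix $c_0$ so small that this forces either $a_1\geq\delta^2\eta$ or $\sum_{p\leq P}p^{-\alpha}b_p\geq\eta$. In both cases we take $D'=WQ$ and $H'=\ell/(RQ)$ for a suitable $Q$. Then $D'H'\leq H$, and by \eqref{eq:cost},
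\[
\log(H/H')\ll M+\log Q.
\]

In the first case take $Q=1$. Then \eqref{eq:gain} gives (a).

In the second case let $n:=\lceil\sum_{p\leq P}p^{-\alpha}\rceil$, and let $\mathcal S$ consist of $n$ primes $p\leq P$ with the largest values of $b_p$. The weights $p^{-\alpha}$ lie in $[0,1]$ and have sum at most $n$, so
\[
\sum_{p\in\mathcal S}b_p\geq\sum_{p\leq P}p^{-\alpha}b_p\geq\eta.
\]
Take $Q:=\prod_{p\in\mathcal S}p^{\lfloor\log K/\log p\rfloor}$. Chebyshev's estimate gives $n\ll P^{1-\alpha}/\log P$, and $\log K\ll\log P$. Thus
\[
\log Q\ll P^{1-\alpha}=(\delta/\eta)^{1/\alpha-1}.
\]
This last quantity is at least $M$, because $\alpha\leq1/3$. So \eqref{eq:gain} gives (b).
\end{proof}

\section{Obtaining a popular difference}\label{sec:popular}

\begin{proof}[Proof of Theorem~\ref{thm:ltg}]
Let
\[
\Gamma:=\delta^{-2}\eps^{-2}+\delta^{-2}(\delta/\eps)^{1/\alpha-1},\qquad H_0:=\exp(C'\Gamma),
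\]
with $C'$ a large constant. Suppose that \eqref{eq:popular} fails for all $0<|d|\leq H_0$. Starting from $(D,H)=(1,H_0)$, apply Theorem~\ref{thm:increment} for as long as its lower bound on $H$ holds. The product $DH$ never increases.

The quantity $h$ starts at a value at least $\eps$. A step of type (a) multiplies it by at least $1+c\delta^4$, and a step of type (b) by at least $1+c\delta^2$. The total decrease in $\log H$, over any number of steps, is therefore at most
\[
C\sum_{j\geq0}\Bigl(\frac{\delta}{\eps(1+c\delta^4)^j}\Bigr)^2
+C\sum_{j\geq0}\Bigl(\frac{\delta}{\eps(1+c\delta^2)^j}\Bigr)^{1/\alpha-1}\ll\Gamma.
\]
If $C'$ is large enough, then $\log H\geq C(\delta/\eps)^2$ throughout, so the process never stops. But then $h$ is unbounded, contradicting $h\leq3\delta^3$.

Finally, for $\alpha=1/4$ we have $\Gamma=\delta^{-2}\eps^{-2}+\delta\eps^{-3}\leq2\delta\eps^{-3}$, since $\eps\leq\delta^3$.
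\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:1D}]
We may assume that $\delta$ is the exact density of $A$, and that $\delta^3>\eps$. For Theorem~\ref{thm:upper}, regard $A$ as a subset of $(\Z/N\Z)^2$, and let $T_1,T_2$ be the coordinate shifts. Theorem~\ref{thm:ltg}, with $\eps/2$ in place of $\eps$, provides an integer $d\neq0$ with $\log|d|\ll\eps^{-3}$ for which $A$ contains at least $(\delta^3-\eps/2)N^2$ configurations modulo $N$. At most $(|d|+d^2)N$ of them wrap around, and this is at most $\eps N^2/2$ if $C$ is large.

For Theorem~\ref{thm:1D}, argue in the same way on $\Z/N\Z$, with $T_1=T_2$ the shift by $1$.
\end{proof}

\section{Sets without a popular difference}\label{sec:lower}

Fix $\delta\in(0,1)$ and put $\gamma:=\frac14\min(\delta,1-\delta)$. We first turn an extremiser for $\lambda(p)$ into a random weight with too few configurations. The independent phases below play the role of the random signs in \cite[Remark 1.5]{PPS}.

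\begin{lemma}[A deficit from one prime]\label{lem:one-prime}
For each prime $p\geq p_0(\delta)$ there is a random function $F:\Z^2\to[0,1]$ such that, for all $(x,y)\in\Z^2$, we have $\E F(x,y)=\delta$ and
\[
\E F(x,y)F(x+d,y)F(x,y+d^2)\leq\delta^3-\tfrac18\gamma^3\lambda(p)\qquad\text{whenever }p\nmid d.
\]
\end{lemma}

\begin{proof}
Choose $1$-bounded functions $f_0,f_1,f_2$ on $\F_p^2$, with $f_2$ primitive, such that $f_0B_p(f_1,f_2)$ has mean $-\lambda(p)$. By \eqref{eq:gauss},
\begin{equation}\label{eq:two-point}
\|B_p(1,f_2)\|_2\leq p^{-1/2}.
\end{equation}
Subtract from each row of $f_1$ its mean. Then $|f_1|\leq2$, and by \eqref{eq:two-point} the mean of $f_0B_p(f_1,f_2)$ is now $-\lambda(p)+O(p^{-1/2})$.

Choose $x_0,y_0\in\F_p$ and $t\in\F_p^\times$ uniformly, and put $g_j(x,y):=f_j(x_0+tx,y_0+t^2y)$. Let $s(x)$ and $s'(y)$, for $x,y\in\Z$, be uniform on the unit circle. All these choices are independent. Define
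\[
F(x,y):=\delta+\gamma\Re\bigl(\overline{s(x)s'(y)}\,g_0(x,y)+s'(y)g_1(x,y)+s(x)g_2(x,y)\bigr).
\]
This lies in $[0,1]$ and has expectation $\delta$.

Let $z_0,z_1,z_2$ be the three points in \eqref{eq:config}, where $p\nmid d$. Average $F(z_0)F(z_1)F(z_2)$ first over $s(x+d)$ and $s'(y+d^2)$, and then over $s(x)$ and $s'(y)$. The result is
\[
\delta^3+\tfrac12\delta\gamma^2\Re\bigl(\overline{g_1(z_0)}g_1(z_1)+\overline{g_2(z_0)}g_2(z_2)\bigr)+\tfrac14\gamma^3\Re\bigl(g_0(z_0)g_1(z_1)g_2(z_2)\bigr).
\]
Averaging over $x_0,y_0,t$ amounts to averaging over all configurations in $\F_p^2$ with non-zero difference. Including the zero difference costs $O(1/p)$. The term in $g_1$ alone then vanishes, since the rows of $f_1$ have mean zero, and the term in $g_2$ alone is $O(p^{-1/2})$ by \eqref{eq:two-point}. So the expectation is
\[
\delta^3-\tfrac14\gamma^3\lambda(p)+O(p^{-1/2}).
\]
As $\lambda(p)\gg p^{-1/3}$, the lemma follows for large $p$.
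\end{proof}

\begin{lemma}[Combining primes]\label{lem:strips}
Let $\eps>0$ be sufficiently small and let $N\geq\eps^{-20}$. Let $\cP$ be a non-empty finite set of primes $p\geq p_0(\delta)$, each with $\gamma^3\lambda(p)\geq32\eps$. Suppose that no element of $[N]$ is divisible by more than $\eps|\cP|$ of these primes. Then some $A\subset[N]^2$ with $|A|\geq\delta N^2$ has $n_A(d)<(\delta^3-\eps)N^2$ for all $d\neq0$.
\end{lemma}

\begin{proof}
Divide $[N]^2$ into $\lceil N^{1/4}\rceil$ vertical strips of width at most $2N^{3/4}$. Independently for each strip, choose $p\in\cP$ uniformly, sample $F$ from Lemma~\ref{lem:one-prime}, and then place each point $z$ of the strip in $A$ independently with probability $F(z)$.

We have $n_A(d)=0$ for $|d|\geq N^{1/2}$, so fix $0<|d|<N^{1/2}$. Only $O(N^{7/4})$ configurations with difference $d$ meet two strips. A configuration inside one strip lies in $A$ with probability at most
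\[
(\delta^3-4\eps)+\eps=\delta^3-3\eps,
\]
the second term accounting for the event $p\mid d$.

Both $|A|$ and the number of configurations of $A$ with difference $d$ inside strips are sums of independent contributions, one from each strip, lying in $[0,2N^{7/4}]$. By Hoeffding's inequality, each differs from its expectation by more than $N^{19/10}$ with probability at most $2\exp(-N^{1/20}/4)$. Since $N^{19/10}\leq\eps^2N^2$, a union bound provides a set with
\[
|A|\geq(\delta-\eps^2)N^2,\qquad n_A(d)\leq\bigl(\delta^3-3\eps+O(\eps^2)\bigr)N^2\quad(d\neq0).
\]
Add $O(\eps^2N^2)$ points to bring the density up to $\delta$. Each new point increases $n_A(d)$ by at most $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\cP$ be the set of primes in $(P,2P]$, where $P=c_1\eps^{-3}$. If $c_1=c_1(\delta)$ is small, then Theorem~\ref{thm:local} gives $\gamma^3\lambda(p)\geq32\eps$ for all $p\in\cP$. For small $\eps$ we have $P\geq p_0(\delta)$ and $|\cP|\gg P/\log P$. An element of $[N]$ is divisible by at most $\log N/\log P$ primes of $\cP$. So Lemma~\ref{lem:strips} applies as long as $\log N$ is at most a small multiple of $\eps P=c_1\eps^{-2}$.
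\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gtl}]
We may assume that $t$ is small. Take $\delta=1/2$ and $\eps=\gamma^3t/32$, and let $\cP$ be the set of primes $p\geq p_0(1/2)$ with $\lambda(p)\geq t$. This set is finite by Theorem~\ref{thm:local}. By hypothesis, the conclusion of Lemma~\ref{lem:strips} fails for $N=\lceil\exp(C\eps^{1-1/\alpha})\rceil$. An element of $[N]$ has at most $\log_2N$ prime factors, so we must have $\eps|\cP|\leq\log_2N$. Hence $|\cP|\ll t^{-1/\alpha}$. Taking $t=P^{-\alpha'}$ shows that only $O(P^{\alpha'/\alpha})$ primes $p\leq P$ have $\lambda(p)>p^{-\alpha'}$.
\end{proof}

\appendix
\section{Notation}\label{sec:notation}

\subsection{Standard conventions}
We put $[N]=\{1,\dots,N\}$ and $W\cdot[N]=\{W,2W,\dots,NW\}$. The symbol $\E$ denotes a uniform average or an expectation, and an integral with no measure shown is taken over the system $X$. On $\T=\mathbb R/\Z$ we write $\|\theta\|_\T$ for the distance to $0$, and $e(\theta)=e^{2\pi i\theta}$. We abbreviate $e(x/q)$ to $e_q(x)$; division inside $e_q$ is performed modulo $q$. The Jacobi symbol is $(\frac bq)$, and $c_q(n)=\sum_{(a,q)=1}e_q(an)$. The statements $U\ll V$ and $U=O(V)$ both mean $|U|\leq CV$, and $U\asymp V$ means $U\ll V\ll U$. Constants are absolute unless indicated, apart from their dependence on the hypotheses of Theorems~\ref{thm:ltg} and~\ref{thm:gtl}.

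\subsection{Local conventions}
The denominator of $\xi\in\mathbb Q/\Z$ in lowest terms is $\den\xi$, with $\den0=1$. The weight $\mu_L$ is the distribution of the difference of two independent uniform elements of $[L]$, so that
\[
\widehat\mu_L(\theta)=\sum_n\mu_L(n)e(n\theta)=\bigl|\E_{n\in[L]}e(n\theta)\bigr|^2.
\]
The parameters $M,K,R,W$ are defined in \eqref{eq:parameters}, and the energy $\cE$ in \eqref{eq:energy}.

\end{document}
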